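# Stretched-Exponential Localization in the Scaled Tight-Binding Crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scaled tight-binding crystal is a binary chain of alternating blocks whose lengths grow linearly. Numerical work on this chain found a branch of delocalized, transmitting states above a critical coupling. We prove that this delocalization is a finite-size effect at every coupling. Outside a set of energies of Hausdorff dimension zero, the transmission through $N$ sites in this branch is $\tau^{\sqrt{2N}(1+o(1))}$, where $\tau<1$ is the transmission of one interface. Up to logarithms, all but a vanishing fraction of the eigenstates in the branch have an inverse participation ratio between $N^{-5/6}$ and $N^{-1/2}$. In the outer branches a corrected resonator model gives the exact exponential decay rate. It also yields pure point spectrum there for the semi-infinite chain with its original boundary, for all couplings outside a zero-dimensional set.

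## I. Introduction

Whether a wave can cross a long one-dimensional structure depends on how the structure is ordered. Periodic chains conduct in their bands and random chains localize, while deterministic aperiodic chains show a wide range of behavior. Local symmetries offer a way to design such chains, and at strong contrast they organize the eigenstates into local resonators [1].

Schmelcher [2] used reflections of increasing range to generate the scaled chain $1A,2B,2A,4B,4A,\dots$. Its spectrum has two branches at weak coupling, which he explained by a model of independent resonators. At stronger coupling a third, central branch appears. Its states were found numerically to be delocalized, with high transmission and an inverse participation ratio (IPR) approaching order $1/N$. These observations were made for $N=221$ sites.

Several general results bear on larger sizes. Remling's theorem [3] excludes absolutely continuous spectrum, since the potential takes two values and is not eventually periodic. It gives no decay rate and no information on finite-chain eigenstates. The theory of smooth, slowly varying potentials [4,5] gives a vanishing Lyapunov exponent per site where the local bands overlap, and does not address reflections at sharp interfaces. Pure point spectrum for almost every boundary condition is a classical consequence of high or broad barriers [6,7], but the central branch has no barriers.

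For *random* layer thicknesses, the typical transmission is the product of the interface transmissions [8,9]. The underlying mean-value identity goes back to Herman and to Avila and Bochi [10]. Cedzich and Werner [11] used it for electric quantum walks, whose transfer matrices are one-frequency relatives of ours. There the energy is a free phase and the frequency is fixed, whereas in the scaled chain the energy fixes both phases and both frequencies. Closest to our problem, Cheon, Exner and Šeba [12] considered barriers at positions $n^2$. Their growth argument assumes an equidistribution of phases that they check only numerically.

In the present work we determine the large-size behavior of the scaled chain without averaging or random-phase assumptions. In the central branch we prove

$$\ln T_N(E)=\sqrt{2N}\,\ln\tau(E)+o(\sqrt N),$$

with a power-saving error and a zero-dimensional set of exceptional energies. We also prove that typical eigenstates of the finite chain occupy a vanishing fraction of it. The main idea is that only resonances with *non-negative* integer coefficients enter the reflection series, and these can be controlled at every coupling. Our use of resonant windows and the elimination of double resonances follows the general scheme of Bourgain and Goldstein [13].

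Section II defines the model. Section III analyzes spectral determinants in the central branch, and Sec. IV treats the outer branches. Section V is devoted to the eigenstates and Sec. VI to the transmission. Section VII contains our conclusions.

## II. Setup and notation

The chain starts with one $A$ site, followed by cells $s=1,2,\dots$. Cell $s$ consists of $2s$ sites $B$ followed by $2s$ sites $A$. A chain of $l$ cells has $N=1+2l(l+1)$ sites, so $2l=\sqrt{2N}+O(1)$.

Without loss of generality the coupling $t$ is positive and the on-site energies satisfy $\epsilon_B>\epsilon_A$. Measuring energies from $\epsilon_A$ in units of $t$, we have

$$(H\psi)(x)=\psi(x+1)+\psi(x-1)+V(x)\psi(x),\qquad \psi(0)=0,$$

with $V=0$ on $A$ and $V=g=(\epsilon_B-\epsilon_A)/t$ on $B$. The open chain of $l$ cells is $H_N$. The semi-infinite chain with a shifted first site is $H^v=H+v|1\rangle\langle1|$.

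For a segment $W$ of $|W|$ sites, let $H_W$ be the restriction of $H$, let $D_W(z)=\det(z-H_W)$, and let $M_W$ be the transfer matrix. Up to signs, the entries of $M_W$ are $D_W$ and the determinants of $W$ shortened by one site at one or both ends. We write $M(x)=M_{[1,x]}$.

The essential spectrum of $H^v$ is the union of the spectra of its right limits [14]. These are the two uniform chains and the single steps between them. A bound state of a step would require two decay factors of modulus less than one to have product one, which is impossible. The essential spectrum is therefore $[-2,2]\cup[g-2,g+2]$.

The *central branch* is $\mathcal C=(g-2,2)$, which is non-empty for $g<4$. The *outer branches* consist of the energies interior to one band and outside the other.

We use three standard facts.

* **(F1)** [15] Let $A_n\in SL(2,\mathbb R)$ be bounded, with $n^{-1}\ln\|A_n\cdots A_1\|\to\gamma>0$. Then $n^{-1}\ln\|A_n\cdots A_1y\|\to-\gamma$ for nonzero $y$ on one line, and the limit is $+\gamma$ for all $y$ off that line.
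* **(F2)** [16] The spectral measure of $H^v$ is carried by the energies at which the solution with $\psi(0)=0$, $\psi(1)=1$ is polynomially bounded.
* **(F3)** If $Y_n$ is covered by $O(n^a)$ intervals of length $O(n^{-b})$, the points lying in infinitely many $Y_n$ have Hausdorff dimension at most $(a+1)/b$. For lengths $O(e^{-n^\varepsilon})$ the dimension is zero.

"Zero-dimensional" always refers to Hausdorff dimension. Countable unions of zero-dimensional sets are zero-dimensional.

## III. Spectral determinants in the central branch

For $E\in\mathcal C$ define $k_A,k_B\in(0,\pi)$ by $E=2\cos k_A=g+2\cos k_B$, and set

$$r=\frac{\sin\frac{k_A-k_B}{2}}{\sin\frac{k_A+k_B}{2}},\qquad \tau=1-r^2=\frac{\sin k_A\sin k_B}{\sin^2\frac{k_A+k_B}{2}},\qquad \gamma=-\ln|\tau| .\tag{1}$$

Here $r$ and $\tau$ are the reflection amplitude and the transmission probability of one interface. Since $|r|=g/(4\sin^2\frac{k_A+k_B}2)$, we have $0<\tau\le1-g^2/16$.

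We fix a compact interval $I\subset\mathcal C$. The constants $c,C>0$ depend only on $I$ and $g$. Transfer matrices across a cell, or part of a cell, are bounded uniformly in $s$ and $E\in I$.

### A. Resonant energies

Let $q_A=e^{4ik_A}$ and $q_B=e^{4ik_B}$. For a pair $p=(p_1,p_2)$ of non-negative integers put $|p|=p_1+p_2$ and $q_p=q_A^{p_1}q_B^{p_2}$. Define

$$R_P(E)=\sum_{0<|p|\le P}\frac1{|1-q_p(E)|}\;\ge\;\frac{P^2}4 .$$

**Lemma 1.**
(a) For each $E\in\mathcal C$ outside a zero-dimensional set there is $\nu$ such that $R_P(E)\le P^\nu$ for all large $P$. For almost every $E$, any $\nu>2$ works.
(b) All but $O(N/\ln l+lP^3)$ eigenvalues of $H_N$ in $I$ satisfy $R_P\le P^2(\ln l)^2$.

*Proof.* Both $dk_A/dE$ and $dk_B/dE$ are at most $-1/2$. Hence the phase of $q_p$ is monotone, with speed at least $2|p|$. Let $Z_p$ consist of the solutions of $q_p=1$ in $\mathcal C$ and the two endpoints of $\mathcal C$. Then $Z_p$ has $O(|p|)$ points, and $|1-q_p(E)|\ge|p|\operatorname{dist}(E,Z_p)$. Therefore

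$$R_P(E)\le\sum_{0<|p|\le P}\ \sum_{e\in Z_p}\frac1{|p|\,|E-e|}.\tag{2}$$

The union $Z$ of these sets has $O(P^3)$ points.

(a) If $\operatorname{dist}(E,Z)\ge P^{-b}$, then $R_P\le CP^{2+b}$. By (F3), the energies violating this distance bound for infinitely many $P$ have dimension at most $4/b$. Letting $b\to\infty$ gives the first claim.

The $P^{-4}$-neighborhood of $Z$ has measure $O(1/P)$, and off it the integral of (2) is $O(P^2\ln P)$. Markov's inequality and the Borel–Cantelli lemma along $P=2^j$ give the second claim, since $R_P$ increases with $P$.

(b) Cutting the interface bonds is a perturbation of rank at most $4l$ that leaves uniform blocks. Thus any subinterval of $I$ of length $1/l$ contains $O(l)$ eigenvalues of $H_N$. At most $O(lP^3)$ eigenvalues therefore lie within $1/l$ of $Z$. The sum of (2) over the others is $O(P^2N\ln l)$, and Markov's inequality applies. ∎

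### B. Multiple reflections

Let $z=E-i\eta$ with $E\in I$ and $\eta>0$ small, and continue (1) analytically. Then $k(z)=k(E)+i\eta/(2\sin k(E))+O(\eta^2)$ for both wave numbers. In particular $|q_A|,|q_B|\le e^{-2c_0\eta}$ for some $c_0>0$.

In a block, write $\psi(x)=\alpha e^{ik(x-x_0)}+\beta e^{-ik(x-x_0)}$, where $x_0$ is the midpoint of an interface bond. This form holds on the block and on its two neighboring sites. Matching at $x_0\pm\frac12$ between wave numbers $k$ and $k'$ gives

$$\binom{\alpha'}{\beta'}=\frac1{\sin k'}\begin{pmatrix}\sin\frac{k'+k}2&\sin\frac{k'-k}2\\[2pt] \sin\frac{k'-k}2&\sin\frac{k'+k}2\end{pmatrix}\binom\alpha\beta .$$

The diagonal entries for $B\to A$ and $A\to B$ have product $1/\tau$. Crossing a block of length $L$ multiplies $\beta$ by $e^{-ikL}$ and $w=\alpha/\beta$ by $e^{2ikL}$.

A *window* $W$ consists of the cells $u+1,\dots,u+m$. Its determinant $D_W$ is the value, just right of $W$, of the solution that vanishes just left of $W$ and equals one on the first site of $W$. For this solution, the ratios $w_j$ at the right ends of the blocks obey

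$$w_1=-e^{ik_B}\xi_Bq_B,\qquad w_{2i}=\xi_Aq_A^{\,i}\,\frac{w_{2i-1}+r}{1+rw_{2i-1}},\qquad w_{2i+1}=\xi_Bq_B^{\,i+1}\,\frac{w_{2i}-r}{1-rw_{2i}}.\tag{3}$$

Here $\xi=(\xi_A,\xi_B)$ takes the value $\xi^{(u)}=(q_A^u,q_B^u)$. Define

$$f_i=\log(1+rw_{2i-1})+\log(1-rw_{2i}),$$

$$F_m=\sum_{i<m}f_i+\log(1+rw_{2m-1})+\log(1+e^{ik_A}w_{2m}).$$

Collecting the factors by which $\beta$ changes gives the exact formula

$$\ln|D_W(z)|=m\gamma(z)+\tfrac12|W|\operatorname{Im}(k_A+k_B)+\operatorname{Re}F_m(\xi^{(u)})+b(z).\tag{4}$$

The boundary term $b(z)$ is bounded, Lipschitz in $z$, and independent of $W$.

We now regard $\xi$ as a free variable. Since $r(z)=r(E)+O(\eta)$ with $r(E)$ real and $|r(E)|<1$, there is $\varrho=e^{-C_0\eta}$ such that

$$\left|\frac{w\pm r}{1\pm rw}\right|\le\frac1\varrho\qquad\text{for }|w|\le1 .$$

By induction, $|w_j|\le1$ on the bidisc $|\xi_A|,|\xi_B|\le\varrho$. There $f_i$ and $F_m$ are analytic and satisfy

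$$f_i(0)=F_m(0)=0,\qquad |f_i|\le C,\qquad |F_m|\le C\big(m+\ln(1/\eta)\big).\tag{5}$$

For $s\ge u_0=C_0/c_0$, both components of $\xi^{(s)}$ have modulus at most $\varrho e^{-c_0s\eta}$.

We call $(u,m,P,\eta)$, with $P\ge2$, *admissible* if

$$u\ge u_0,\qquad \eta\le\eta_0,\qquad Pu\eta\ge C_1\ln(mP/\eta),$$

where $\eta_0$ is a small and $C_1$ a large constant. In particular $u\eta\ge1/P$. We choose $\eta_0$ so that all estimates also hold with $2\eta$ in place of $\eta$.

**Lemma 2.** Let the parameters be admissible.
(a) If $G$ is analytic on the bidisc, $G(0)=0$ and $|G|\le B$, then $\big|\sum_{s=u}^{u'}G(\xi^{(s)})\big|\le CBR_P(E)$ for every $u'\ge u$.
(b) $|F_m(\xi^{(u)})|\le CR_P(E)$.

*Proof.* (a) The Taylor coefficients of $G$ obey $|G_p|\le B\varrho^{-|p|}$. Summing the geometric series in $s$ bounds the left side by

$$2B\sum_{p\ne0}\frac{e^{-c_0|p|u\eta}}{|1-q_p(z)|}.$$

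Write $q_p(z)=q_p(E)e^{i\phi}$. Because $p_1,p_2\ge0$, we have $\operatorname{Im}\phi\ge c|\phi|$. Hence

$$|q_p(z)-q_p(E)|\le\min(2,|\phi|)\le C\big(1-|q_p(z)|\big)\le C|1-q_p(z)|,$$

and so $|1-q_p(E)|\le C|1-q_p(z)|$. The terms with $|p|\le P$ thus contribute at most $CBR_P(E)$.

For the other terms we use $|1-q_p(z)|\ge c\eta$. They contribute at most $CB\eta^{-1}P^2e^{-c_0Pu\eta}\le CB$.

(b) Put $\theta=e^{-c_0u\eta}$. Each step of (3) maps the unit disc into the disc of radius $\theta$. By the Schwarz–Pick lemma it contracts hyperbolic distances by a factor $\theta$. The disc of radius $\theta$ has hyperbolic diameter $O(\ln P)$.

For $P<i<m$, the numbers $f_i(\xi^{(u)})$ and $f_{P+1}(\xi^{(u+i-P-1)})$ are obtained by applying the same $2P$ or more maps to two points of that disc. They therefore differ by at most $C\theta^{2P}\ln P\le C/m$.

Part (a) with $G=f_{P+1}$ now bounds the sum of these $f_i$ by $CR_P$. The last logarithm in $F_m$ is $O(\ln P)$, and the remaining terms total $O(P)$. ∎

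### C. Return to the real axis

Let $\lambda$ run over the eigenvalues of $H_W$, and define the smoothed level count

$$S_W=\sum_\lambda\frac{\eta^2}{(E-\lambda)^2+\eta^2}.$$

The inequality $\ln(1+3y)\ge y\ln4$ on $[0,1]$ gives

$$S_W\ln2\le\ln|D_W(E-2i\eta)|-\ln|D_W(E-i\eta)|.\tag{6}$$

**Proposition 3.** For admissible parameters put $K=\eta|W|+R_P(E)+\ln(1/\eta)$ and $d=\min\{1,\operatorname{dist}(E,\operatorname{spec}H_W)\}$. Then

$$\ln\|M_W(E)\|\le m\gamma(E)+CK,\qquad \ln|D_W(E)|\ge m\gamma(E)-CK\big(1+\ln(1/d)\big).$$

*Proof.* By (4) and Lemma 2(b), $\ln|D_W|=m\gamma(E)+O(K)$ at both $E-i\eta$ and $E-2i\eta$.

Removing an end site multiplies a determinant at $E-i\eta$ by a diagonal resolvent entry, whose modulus is at most $1/\eta$. All these determinants have real zeros, so their moduli at $E$ are no larger than at $E-i\eta$. This proves the first bound.

By (6), $S_W\le CK$. We apply

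$$\ln(1+y)\le\frac y{1+y}\big(1+\ln(1+y)\big)$$

with $y=\eta^2/(E-\lambda)^2\le d^{-2}$ and sum over $\lambda$. This gives

$$\ln|D_W(E-i\eta)|-\ln|D_W(E)|\le S_W\big(1+\ln(1/d)\big),$$

which proves the second bound. ∎

**Theorem 1.** Let $0<g<4$. For each $E\in\mathcal C$ outside a zero-dimensional set there is $\sigma>0$ such that

$$\ln\|M(N)\|=l\,\gamma(E)+O(l^{1-\sigma}).$$

For almost every $E$, every $\sigma<1/5$ is allowed.

*Proof.* Take a rational $\nu>2$ as in Lemma 1(a), and let $\sigma_0=1/(2\nu+1)$. Choose

$$u=\lceil l^{1-\sigma_0}\rceil,\qquad m=l-u,\qquad \eta=l^{-1-\sigma_0},\qquad P=\lceil l^{2\sigma_0}(\ln l)^2\rceil .$$

These parameters are admissible for large $l$, and $K=O\big(l^{1-\sigma_0}(\ln l)^{2\nu}\big)$.

The window has $O(l^2)$ eigenvalues. By (F3), outside a zero-dimensional set we have $d\ge e^{-l^\varepsilon}$ for all large $l$. We remove these sets for all rational $\nu>2$ and $\varepsilon>0$.

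Since $\|M_W\|\ge|D_W|$, Proposition 3 gives $\ln\|M_W\|=m\gamma+O(l^{1-\sigma})$ for every $\sigma<\sigma_0$. The sites to the left of $W$ change the logarithm of the norm by $O(u)$. Finally, $\sigma_0\to1/5$ as $\nu\to2$. ∎

## IV. Corrected resonator model for the outer branches

In an outer branch, one species forms wells and the other forms barriers. Let $a$ and $b$ be the energies measured from the well and barrier potentials, and write

$$a=2\cos k,\qquad b=\mu+\mu^{-1},\qquad |\mu|=e^{-\kappa}<1 .$$

In the basis $(1,\mu)^T,(\mu,1)^T$, a barrier of length $L$ has transfer matrix $\operatorname{diag}(\mu^{-L},\mu^L)$. A well of length $2s$ has a bounded matrix whose upper left entry is

$$\frac{\sin(2s+1)k-2\mu\sin2sk+\mu^2\sin(2s-1)k}{(1-\mu^2)\sin k}=\frac{|1-\mu e^{-ik}|^2}{(1-\mu^2)\sin k}\,\sin\Theta_s,$$

where

$$\Theta_s=(2s+1)k+2\arg(1-\mu e^{-ik}).\tag{7}$$

The condition $\Theta_s\in\pi\mathbb Z$ quantizes a resonator whose wave function penetrates its walls. For $\mu\to0$ it reduces to the resonator model of Ref. [2].

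**Theorem 2.** If $|\sin\Theta_s(E)|\ge e^{-\sqrt s}$ for all large $s$, then

$$\ln\|M(x)\|=\tfrac12\kappa x+O(x^{3/4}).$$

For every $g$, this holds at all energies of the outer branches outside a zero-dimensional set.

*Proof.* Well $s$ is followed by a barrier of length $L_s\in\{2s,2s+2\}$. Suppose that a vector $(y_1,y_2)$ enters the well with $|y_2|\le e^{-\kappa s}|y_1|$, where $s$ is large.

After the well, $|y_1'|\ge ce^{-\sqrt s}|y_1|$ and $|y_2'|\le C|y_1|$. After the barrier, the ratio of the two components is at most $Ce^{\sqrt s-4\kappa s}\le e^{-\kappa(s+1)}$. The assumption therefore reproduces itself, and $\ln|y_1|$ increases by $\kappa L_s+O(\sqrt s)$ at each step.

Summing over $s$ gives the lower bound, because $\sum_{s\le l}L_s=N/2+O(l)$. Submultiplicativity gives the upper bound. An incomplete cell contributes $O(\sqrt x)$.

On compact energy intervals, $|d\Theta_s/dE|$ lies between $cs$ and $Cs$ for large $s$. The hypothesis thus fails at step $s$ only on $O(s)$ intervals of length $O(e^{-\sqrt s})$, and (F3) applies. ∎

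A zero-dimensional set of energies can still carry spectral weight. We now exclude this for the original chain, without changing its boundary.

**Theorem 3.** For all $g>0$ outside a zero-dimensional set, $H$ has pure point spectrum in the outer branches. Every eigenfunction there satisfies

$$\ln\big(\psi(x)^2+\psi(x+1)^2\big)=-\kappa x\,(1+o(1)).\tag{8}$$

If in addition $g\ge4$, the whole spectrum of $H$ is pure point.

*Proof.* Fix the well species and a compact rectangle $Q\subset\{|a|<2,\ |b|>2\}$. The interiors of countably many such rectangles cover the outer branches. Constants now depend on $Q$.

Cut the chain in the middle of the barrier of cell $n$, and call the finite part $H^{(n)}$. Its $O(n^2)$ eigenvalues are simple, hence analytic in $g$.

Follow one eigenvalue, and let $\omega$ be the weight of its normalized eigenvector on the barriers. The Hellmann–Feynman formula gives $|da/dg|=\omega$ and $|db/dg|=1-\omega$, each with a fixed sign. The values of $g$ with $(a,b)\in Q$ therefore form a bounded interval.

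On this interval, the amplitude in a well is at most $C$ times the amplitude on the two barrier sites that follow it. Wells have length at most $2n$, so $\omega\ge c/n$. For $n^2\le s<(n+1)^2$ and large $n$, Eq. (7) then gives

$$1\le cn-C\le|d\Theta_s/dg|\le Cn^2 .$$

Consider the set of $g$ for which $|\sin\Theta_s|<2e^{-\sqrt n}$ for some such $s$ and some eigenvalue of $H^{(n)}$ in $Q$. It is covered by $O(n^5)$ intervals of length $O(e^{-\sqrt n})$. By (F3), every $g$ outside a zero-dimensional set avoids it for all large $n$.

Fix such a $g$. Let $E$ correspond to an interior point of $Q$ and have a polynomially bounded solution with $\psi(0)=0$, $\psi(1)=1$. Inside a barrier, $\psi$ is a combination of $\mu^{\pm x}$. At the middle of the barrier of cell $n$ it is therefore $O(e^{-cn})$.

The truncation of $\psi$ is thus an approximate eigenvector of $H^{(n)}$ with norm at least one. Hence $H^{(n)}$ has an eigenvalue within $O(e^{-cn})$ of $E$, and this eigenvalue lies in $Q$ for large $n$. For $n^2\le s<(n+1)^2$ we obtain

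$$|\sin\Theta_s(E)|\ge2e^{-\sqrt n}-Cn^2e^{-cn}\ge e^{-\sqrt s}.$$

Theorem 2 applies, and (F1) forces $\psi$ to be the decaying solution, which obeys (8). By (F2), the spectrum in the outer branches is pure point. For $g\ge4$, the rest of the spectrum consists of band edges and discrete eigenvalues. ∎

## V. Localization of the eigenstates

### A. Finite chains

We return to a compact interval $I\subset\mathcal C$ of positive length. By the bond-cutting argument of Lemma 1, it contains at least $cN$ eigenvalues of $H_N$ for large $N$. An extended state has $\mathrm{IPR}=\sum_x|\psi(x)|^4$ of order $1/N$. The next theorem excludes this for typical states, at every coupling and with the original open ends.

**Theorem 4.** Let $0<g<4$. All but $O(N/\ln N)$ normalized eigenstates of $H_N$ with energy in $I$ have the following two properties.

(a) Outside a set of at most $CN^{5/6}(\ln N)^{15}$ sites, $|\psi(x)|\le e^{-c(\ln N)^{12}}$.

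(b) $cN^{-5/6}(\ln N)^{-15}\le\mathrm{IPR}\le N^{-1/2}\ln N$.

*Proof.* Let $l$ be large, and put

$$\Lambda=\ln l,\qquad h=\lceil\Lambda^{12}\rceil,\qquad m=2h+1,\qquad P_1=\lceil\Lambda^4\rceil,\qquad P_2=\lceil l^{1/3}/\Lambda\rceil .$$

By Lemma 1(b), all but $O(N/\Lambda)$ eigenvalues in $I$ satisfy $R_{P_1}\le C\Lambda^{10}$ and $R_{P_2}\le Cl^{2/3}$. Fix such an eigenvalue $E$.

Consider the windows of $m$ cells with $l^{2/3}\le u\le l-m$. Call a window *resonant* if it has an eigenvalue within $l^{-2}$ of $E$.

We first count resonant windows. In a dyadic range $U\le u<2U$, take $P=P_2$ and $\eta=\Lambda^2/(P_2U)$. These parameters are admissible and $\eta\ge l^{-2}$, so each resonant window has $S_W\ge1/2$.

Sum (6) over the range and insert (4). The explicit terms contribute $O(\eta mU)$ per window. By (5) and Lemma 2(a) with $G=F_m$, the reflection terms sum to $O(mR_{P_2})$ at each of the two complex energies. The range therefore contains at most

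$$Cm\big(U\Lambda^2/P_2+l^{2/3}\big)$$

resonant windows. Adding the dyadic ranges gives a total of $O(l^{2/3}\Lambda^{15})$.

Next let $W=[x_-,x_+]$ be non-resonant, and let $x$ lie in its middle cell. Cramer's rule and $|\psi|\le1$ give

$$|\psi(x)|\le\frac{|D_{[x_-,x-1]}(E)|+|D_{[x+1,x_+]}(E)|}{|D_W(E)|}.$$

We apply Proposition 3 to $W$ and to its two outer windows of $h$ cells. In each case we take $P=P_1$ and $\eta=1/(\Lambda^2u)$, with the starting index $u$ of that window. These parameters are admissible, and $K=O(m/\Lambda^2)$.

The numerator is at most $e^{h\gamma+O(m/\Lambda^2)}$. Since $d\ge l^{-2}$, the denominator is at least $e^{m\gamma-O(m/\Lambda)}$. Hence $|\psi(x)|\le e^{-\gamma h/2}$.

Only $O(l^{2/3}\Lambda^{15})$ cells are not the middle cell of a non-resonant window, and each has at most $4l$ sites. This proves (a). The lower bound in (b) follows by the Cauchy–Schwarz inequality.

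For the upper bound, let $\omega_s$ be the weight of $\psi$ on cell $s$. The quantities $\psi(x)^2+\psi(x+1)^2$ are mutually comparable throughout a cell, so $\psi(x)^2\le C/s$ there. Thus

$$\mathrm{IPR}\le\psi(1)^2+C\sum_s\frac{\omega_s}{s}.$$

The sum of $\omega_s$ over all eigenstates equals $4s$. The sum of the IPR over the eigenstates in $I$ is therefore $O(l)$, and Markov's inequality finishes the proof. ∎

### B. The semi-infinite chain

Let $X$ be the union of the exceptional sets of Theorems 1 and 2 and the band edges. It is a zero-dimensional Borel set that depends on $g$ but not on $v$.

**Theorem 5.** Let $g>0$ be arbitrary.

(a) For every $v$, including $v=0$, the continuous part of the spectral measure of $H^v$ is carried by $X$.

(b) For all $v$ outside a zero-dimensional set, $H^v$ has pure point spectrum. Its eigenfunctions obey (8) in the outer branches, and in the central branch

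$$\ln\big(\psi(x)^2+\psi(x+1)^2\big)=-\gamma(E)\sqrt{2x}\,(1+o(1)).\tag{9}$$

*Proof.* Let $E\notin X$ lie in a band. We apply (F1) cell by cell in the central branch, and site by site in the outer branches. Every nonzero solution then either grows faster than any power or decays according to (9) or (8). With (F2), this proves (a).

For (b) we use spectral averaging against fractal measures, as in Refs. [17,18]. Let $\mu_v$ be the spectral measure of the first site. The Schur complement formula gives

$$\int\frac{d\mu_v(E)}{E-z}=\frac1{v-\zeta(z)},\qquad \operatorname{Im}\zeta(z)\ge\operatorname{Im}z>0,$$

with $\zeta$ independent of $v$.

Suppose that $\{v:\mu_v(X)>0\}$ has positive dimension. By Frostman's lemma, it carries a nonzero finite measure $\rho$ with $\rho(J)\le|J|^\alpha$ for all intervals $J$ and some $0<\alpha<1$.

The Borel transform of $\bar\mu=\int\mu_v\,d\rho(v)$ then has imaginary part at most $C(\operatorname{Im}\zeta)^{\alpha-1}\le C(\operatorname{Im}z)^{\alpha-1}$. Hence $\bar\mu(J)\le C|J|^\alpha$, and so $\bar\mu(X)=0$. This contradicts the choice of $\rho$. Thus $\mu_v(X)=0$ for all $v$ outside a zero-dimensional set, which proves (b). ∎

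Some values of $v$ must be excluded in (b). For a dense $G_\delta$ set of rank-one couplings there are no eigenvalues in the interior of the essential spectrum [19].

## VI. Transmission through the scaled chain

Attach two fixed uniform leads through nonzero contacts, as in Ref. [2], and let $E$ lie in the interior of both lead bands. In flux-normalized lead bases, the transfer matrix is $\mathcal M=B_RM(N)B_L$, with invertible matrices $B_{L,R}$ independent of $N$. Flux conservation gives $T_N^{-1}=(\|\mathcal M\|_{\rm HS}^2+2)/4$, so

$$\ln T_N=-2\ln\|M(N)\|+O(1).$$

Theorems 1 and 2 now give the transmission law.

**Corollary 6.** For every $g>0$ and every such $E\notin X$,

$$\ln T_N(E)=\begin{cases}\sqrt{2N}\,\ln\tau(E)+O\big(N^{(1-\sigma)/2}\big)&\text{in the central branch},\\[3pt] -\kappa(E)\,N+O\big(N^{3/4}\big)&\text{in the outer branches}.\end{cases}$$

For almost every $E$ in the central branch, the error is $O(N^{2/5+\varepsilon})$ for every $\varepsilon>0$.

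The boundaries of the central branch, seen as cusps in the spectra of Ref. [2], thus separate exponential from stretched-exponential decay.

The law also suggests why short chains look delocalized. Near the center of $\mathcal C$ we have $\tau\approx1-g^2/16$. For small $g$, the leading term of $\ln T_N$ reaches order one only at

$$N_*\approx\frac{1}{2\gamma^2}\approx128\left(\frac t{\epsilon_B-\epsilon_A}\right)^4 .$$

For $\epsilon_B-\epsilon_A=1$ and $t=5$, this is about $8\times10^4$ sites. For $N=221$, the leading factor $\tau^{20}$ is about $0.28$, $3\times10^{-3}$ and $5\times10^{-11}$ at $t=1$, $0.5$ and $0.3$. These values are for orientation only, since our error bounds are asymptotic. They follow the trend reported in Ref. [2], including the loss of transmission at $t=0.3$, where the central branch is already open.

The exceptional energies cannot be dispensed with. For $g<2$ and $E=0$, every $A$ block of even length has transfer matrix $\pm1$, while the $B$ sites are propagating. The transmission then stays bounded below, and the same happens at $E=g$. This is the random-dimer mechanism [20]. It is known to force wave packets to spread [21], so our results do not imply dynamical localization.

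## VII. Summary and conclusions

We have shown that the scaled tight-binding crystal has no delocalized phase at any finite coupling. In the central branch, each interface contributes exactly $\ln\tau$ to the leading term of $\ln T_N$, apart from a zero-dimensional set of energies. Typical eigenstates of the finite chain are concentrated on at most $N^{5/6+o(1)}$ sites. In the outer branches, the corrected resonator phase gives the exact decay rate. It also gives pure point spectrum for the original boundary, apart from a zero-dimensional set of couplings.

Two questions remain open. For the particular boundary $v=0$, we have proved that the spectral measure in the central branch is zero-dimensional, but not that it is pure point. We have also only located the IPR exponent between $1/2$ and $5/6$. We expect the value $1/2$, which corresponds to states occupying a bounded number of cells.
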